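\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\begin{document}

\title{Markovian quadratic and superquadratic BSDEs:\\
a short proof by a shift of the Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
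We give a short proof of Richou's existence and uniqueness theorem for
Markovian backward stochastic differential equations (BSDEs) with a
quadratic or superquadratic generator and an unbounded terminal condition.
We solve one BSDE, truncated in $z$ at an explicit radius $\rho(t,X_t)$.
Comparing its solution with a copy driven by a shifted Brownian motion shows
that the truncation never acts. The solution is not differentiated, the data
are not approximated, and no estimate is iterated. The proof covers the
critical growth, gives the same constant in the estimate on $Z$ and the same
class of uniqueness, and needs a weaker smallness condition.
\end{abstract}

\section{Introduction}

The theory of BSDEs with a Lipschitz generator goes back to Pardoux and Peng
\cite{PP}. Generators of quadratic growth in $z$ were treated by Kobylanski
\cite{Kob} for bounded terminal conditions, and by Briand and Hu \cite{BH06}
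for terminal conditions with exponential moments. In the unbounded case, the
uniqueness results of \cite{BH08,DHR} require convexity in $z$. Beyond
quadratic growth, Delbaen, Hu and Bao \cite{DHB} found that both existence
and uniqueness of bounded solutions can fail, and that a Markovian structure
can restore existence.

We are concerned with the system
\begin{align}
X_t&=x_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s)\,dW_s,\label{SDE}\\
Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s.\label{BSDE}
\end{align}
The local Lipschitz constant of $f$ in $z$ grows like $\abs z^l$ with
$l\ge1$, and those of $f$ and $g$ in $x$ grow like $\abs x^{1/l}$. Under a
smallness condition, and without convexity, Richou \cite[Theorem~2.5]{R12}
proved that there is a solution with $\abs{Z_t}\le C+B(t)\abs{X_t}^{1/l}$
for an explicit function $B$. This solution is unique in a class defined by
an exponential moment of $Z$.

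The existence proof in \cite{R12} has several stages. The data are truncated
in $x$, and a separate result gives a first bound on $Z$ that depends on the
truncation. The coefficients are then smoothed and the BSDE is
differentiated. The formula $Z=\nabla Y(\nabla X)^{-1}\sigma$ turns each
bound on $Z$ into a new one, and the two resulting recursive sequences are
shown to converge. Finally, a stability estimate removes the truncation. The
later proofs of such unbounded estimates that we know of follow this scheme:
see Masiero and Richou \cite{MR}, Briand and Richou \cite{BR}, and Geiss,
Labart, Richou and Steinicke \cite{GLRS}, who work with subcritical growth
in more general settings. When $Z$ is bounded there is no need to iterate.
One truncates $z$ at a constant radius and checks, by smoothing and
differentiation, that this radius is not exceeded; see \cite{DHB,R11} and
Cheridito and Nam \cite{CN}.

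Our purpose is to replace all these stages by one fixed point and one
comparison. We truncate $z$ at a radius $\rho(t,X_t)$ that already has the
growth we want to prove, and solve the truncated equation by contraction.
Then we add to $W$ a drift of length one, in the direction of $Z_t$, at
exactly those times when $\abs{Z_t}>\rho(t,X_t)$. At such times the drift
raises $Y$ at rate about $\abs{Z_t}$. On the other hand, $\rho$ is chosen so
that the resulting displacement of $X$ can account for a rate of at most
$\rho(t,X_t)$. As $Y_0$ is unchanged, the strict comparison principle forces
the drift to vanish. The size of the shift is fixed, so no limit is taken.
The proof uses textbook stochastic calculus and quotes no theorem on BSDEs.

Several ingredients are borrowed. Adapted shifts combined with Girsanov's
theorem are the basis of Bismut's approach to the Malliavin calculus
\cite{Bis}. A BSDE is compared with a copy driven by a perturbed noise in
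\cite{GGG,GY,MPR}, in order to study its regularity. The function $\rho$
plays the part of a barrier for the gradient, as in Bernstein's method for
PDEs. The weighted norm in the fixed point is that of El Karoui and Huang
\cite{EH}, with the range of exponents of Li, Zhang and Fan \cite{LZF}.
Lemma~\ref{comparison} is a form of the strict comparison theorem
\cite[Theorem~2.2]{EPQ}, and uniqueness is proved by linearization as in
\cite{R12}. What we have not found elsewhere is the truncation at the
barrier itself and its removal by a single shift built from $Z$.

Section~2 contains the theorem and its proof. Two lemmas of a standard kind
are proved in full in the appendix.

\paragraph{Notations}
We fix $T>0$ and a $d$-dimensional Brownian motion $W$ with augmented
natural filtration $(\mathcal F_t)$, and we write
$\E_t=\E[\,\cdot\mid\mathcal F_t]$. Vectors carry the Euclidean norm and
matrices the operator norm. The variable $z$ and gradients are row vectors.
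The generator of $X$ is
$\cL\varphi=\nabla\varphi\,b+\frac12\mathrm{trace}(\sigma\sigma^\top\nabla^2\varphi)$,
and $\cE$ is the stochastic exponential. We use three classes of
progressively measurable processes:
\begin{itemize}
\item $Y\in\cS^p$ if $Y^*:=\sup_{t\le T}\abs{Y_t}\in L^p$;
\item $Z\in\cM^p$ if $(\int_0^T\abs{Z_t}^2dt)^{1/2}\in L^p$;
\item $k\in\cN_\theta$ if $k\ge0$ and
$\E\exp(\theta\int_0^Tk_t^2\,dt)<\infty$.
\end{itemize}
The set $\cN_\theta$ is convex, and adding a positive constant to one of its
elements gives an element of $\cN_{\theta'}$ for every $\theta'<\theta$. The
exponent $p$ is always finite. A constant $C$ may change from line to line,
but depends only on $d$, $T$ and the constants in the assumptions. A
constant $C'$ may also depend on $f$, $g$, $x_0$ and the parameter $A$
introduced below.

\section{The uniqueness and existence result}

\paragraph{Assumption (F.1).}
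The maps $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\to\R^{d\times d}$ are
continuous, and for some constants $K,K_b\ge0$,
$$\abs{b(t,0)}\le K,\qquad \abs{b(t,x)-b(t,x')}\le K_b\abs{x-x'}.$$
We put $S:=\sup_{t\le T}\abs{\sigma(t)}$.

\paragraph{Assumption (B.1).}
The maps $f:[0,T]\times\R^d\times\R\times\R^{1\times d}\to\R$ and
$g:\R^d\to\R$ are continuous. For some $l\ge1$ and
$\alpha,\beta,\gamma,K_{f,y}\ge0$, and after enlarging $K$ if necessary, the
following hold for all values of the arguments:
\begin{enumerate}
\item $\abs{f(t,x,y,z)-f(t,x,y',z)}\le K_{f,y}\abs{y-y'}$;
\item $\abs{f(t,x,y,z)-f(t,x,y,z')}\le
\big(K+\frac\gamma2(\abs z^l+\abs{z'}^l)\big)\abs{z-z'}$;
\item $\abs{f(t,x,y,z)-f(t,x',y,z)}\le
\big(K+\frac\beta2(\abs x^{1/l}+\abs{x'}^{1/l})\big)\abs{x-x'}$,\\[2pt]
$\abs{g(x)-g(x')}\le
\big(K+\frac\alpha2(\abs x^{1/l}+\abs{x'}^{1/l})\big)\abs{x-x'}$;
\item with $a:=\alpha+\beta T$ and $\lambda:=(1+1/l)K_b+K_{f,y}$,
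$$e\,\gamma\,T\,S^{l+1}a^le^{l\lambda T}\le1.$$
\end{enumerate}

\begin{rem}
In \cite{R12} the left-hand side of (B.1).4 is required to be strictly less
than $2^{1-l}$, and the other hypotheses are the same. The next statement
therefore contains Theorem~2.5 of that paper.
\end{rem}

\begin{thm}\label{main}
Under (F.1) and (B.1), the BSDE \eqref{BSDE} has a solution
$(Y,Z)\in\cS^2\times\cM^2$ satisfying
\begin{equation}\label{Zbound}
\abs{Z_t}\le C+e^{1/l}e^{\lambda(T-t)}(\alpha+\beta T)\,S\,\abs{X_t}^{1/l},
\qquad t\in[0,T].
\end{equation}
This solution belongs to the class
\begin{equation}\label{class}
Y\in\cS^2,\qquad
\E\Big[e^{(2+\eta)\frac{\gamma^2}4\int_0^T\abs{Z_s}^{2l}ds}\Big]<\infty
\quad\text{for some }\eta>0,
\end{equation}
and no other solution does.
\end{thm}

Both halves of the proof end with the following strict comparison principle,
which is proved in the appendix.

\begin{lem}\label{comparison}
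Let $d\Gamma_t=\mu_t\,dt+\zeta_t\,dW_t$ be a real It\^o process that belongs
to every $\cS^p$. Suppose that
$$\Gamma_0\le0\le\Gamma_T,\qquad
\mu_t\le K_{f,y}\abs{\Gamma_t}+k_t\abs{\zeta_t},$$
where $k\in\cN_\theta$ for some $\theta>1/2$. Then $\Gamma=0$, and hence
$\mu$ and $\zeta$ vanish $dt\otimes d\P$-a.e. If $k$ is bounded, it suffices
that $\Gamma\in\cS^2$.
\end{lem}

\paragraph{Proof of the theorem}
Recall that $X$ belongs to every $\cS^p$. Since $l\ge1$, (B.1) gives
\begin{equation}\label{growth}
\abs{g(x)}+\abs{f(t,x,0,z)}\le C'(1+\abs x^2+\abs z^{2l}).
\end{equation}

\medskip\noindent\emph{Step 1: uniqueness.}
Let $(Y^1,Z^1)$ and $(Y^2,Z^2)$ be solutions in the class \eqref{class},
numbered so that the constants $Y^i_0$ satisfy $Y^1_0\le Y^2_0$. We apply
Lemma~\ref{comparison} to
$$\Gamma=Y^1-Y^2,\qquad \zeta=Z^1-Z^2,\qquad
k=K+\tfrac\gamma2\big(|Z^1|^l+|Z^2|^l\big).$$
The inequality on the drift is (B.1).1--2. By \eqref{class}, both processes
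$\gamma|Z^i|^l$ lie in some $\cN_\theta$ with $\theta>1/2$, and by convexity
the same is true of $k$. If $\gamma=0$, then $k$ is bounded. If $\gamma>0$,
then $\int_0^T|Z^i_s|^{2l}ds$ has moments of all orders. So has
$\sup_t|\int_t^TZ^i_s\,dW_s|$, by the Burkholder--Davis--Gundy (BDG)
inequality. Then \eqref{growth} and Gronwall's lemma, applied pathwise to
\eqref{BSDE}, show that $Y^i$ belongs to every $\cS^p$. In both cases the
lemma gives $Y^1=Y^2$ and $Z^1=Z^2$.

\medskip\noindent\emph{Step 2: the radius of truncation.}
For a parameter $A\ge1$, set
$$\nu(t)=\frac1{T+\frac32t},\qquad m(t)=\big(eT\nu(t)\big)^{1/l},\qquad
w(x)=\big(A^{2l}+(Sa)^{2l}\abs x^2\big)^{1/(2l)},$$
and, with the convention $\beta/a=0$ when $a=0$,
$$\rho(t,x)=e^{\lambda(T-t)}\Big(m(t)-\frac\beta a\,t\Big)w(x),
\qquad \kappa=\gamma\rho^l.$$
The function $m$ satisfies $m'=-\frac3{2l}\nu m$ and decreases from
$e^{1/l}$ to $(2e/5)^{1/l}=:1+\varepsilon$, where $\varepsilon>0$. Also
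$\beta T/a\le1$ and $\max(A,Sa\abs x^{1/l})\le w\le A+Sa\abs x^{1/l}$. Hence
\begin{gather}
\varepsilon A\le\rho\le e^{1/l}e^{\lambda(T-t)}\big(A+Sa\abs x^{1/l}\big),
\qquad \rho(T,x)\ge\varepsilon A+S\alpha\abs x^{1/l},\label{size}\\
\partial_t\rho\le-\Big(\lambda+\frac{3\nu}{2l}\Big)\rho-S\beta\abs x^{1/l}.
\label{time}
\end{gather}
Next, $\nabla w=l^{-1}(Sa)^{2l}w^{1-2l}x^\top$, with $w\ge1$ and
$(Sa)^l\abs x\le w^l$. So $\nabla w$ and $\nabla^2w$ are bounded uniformly
in $A$, $\abs x\abs{\nabla w}\le w/l$, and $|\nabla(w^l)|\le(Sa)^l$. This
gives
\begin{gather}
\abs{\nabla\rho}\le C,\qquad \cL\rho\le C+\frac{K_b}l\rho,\label{space}\\
S\abs{\nabla\kappa}\le e\gamma TS^{l+1}a^le^{l\lambda(T-t)}\,\nu(t)
\le e^{-K_bt}\nu(t).\label{slope}
\end{gather}
The last inequality follows from $l\lambda\ge K_b$ and (B.1).4, which is
used nowhere else.

Let $\pi_R$ be the projection on the ball $\{\abs z\le R\}$. We have
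\begin{equation}\label{proj}
\abs{\pi_R(z)-\pi_{R'}(z')}^2\le\abs{z-z'}^2+\abs{R-R'}^2.
\end{equation}
Indeed, $\abs{z-z'}^2=(\abs z-\abs{z'})^2+2\abs z\abs{z'}(1-\cos\vartheta)$,
where $\vartheta$ is the angle between $z$ and $z'$. The projections keep
this angle, so they do not increase the second term. The first term becomes
$(\abs z\wedge R-\abs{z'}\wedge R')^2\le(\abs z-\abs{z'})^2+(R-R')^2$.

The truncated generator is
$$F(t,x,y,z):=f\big(t,x,y,\pi_{\rho(t,x)}(z)\big).$$
It is $K_{f,y}$-Lipschitz in $y$ and $(K+\kappa(t,x))$-Lipschitz in $z$. The
next lemma says that adding $\delta\rho$ to the solution compensates for a
displacement of $x$ of size $S\delta$.

\begin{lem}\label{barrier}
One can choose $A\le C$ such that, whenever $0\le\delta\le Te^{K_bT}$ and
$\abs{x'-x}\le S\delta$,
\begin{gather}
g(x')-g(x)\le\delta\rho(T,x),\label{bar1}\\
F(t,x',y+\delta\rho,z+\delta\nabla\rho\,\sigma)-F(t,x,y,z)
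+\delta\big(\partial_t\rho+\cL\rho+K_b\rho+S\abs{\nabla\rho}\big)\le0
\label{bar2}
\end{gather}
for all $(t,y,z)$. In \eqref{bar2}, $\rho$ and its derivatives are evaluated
at $(t,x)$.
\end{lem}

\paragraph{Proof of the lemma}
Since $\abs{x'}^{1/l}\le\abs x^{1/l}+C$, we have
$g(x')-g(x)\le\delta(C+S\alpha\abs x^{1/l})$. By \eqref{size}, this gives
\eqref{bar1} for large $A$.

Fix $t$, and let $\xi$ maximize $\abs{\nabla\rho}$ on the segment $[x,x']$.
By \eqref{proj}, the projected $z$-arguments of the two terms $F$ in
\eqref{bar2} are at distance at most $\sqrt2\,S\delta\abs{\nabla\rho(\xi)}$.
By \eqref{space} and \eqref{slope}, $\rho$ and $\kappa$ vary by at most $C$
on the segment, and
$S\kappa\abs{\nabla\rho}=S\abs{\nabla\kappa}\rho/l\le\nu\rho/l$ everywhere.
So the change in the $z$-argument changes $f$ by at most
$$\big(C+\kappa(\xi)\big)\sqrt2\,S\delta\abs{\nabla\rho(\xi)}
\le\delta\Big(C+\sqrt2\,\frac\nu l\rho(x)\Big).$$
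The changes in the arguments $x$ and $y$ contribute at most
$\delta(C+S\beta\abs x^{1/l}+K_{f,y}\rho)$. Finally, by \eqref{time},
\eqref{space} and the definition of $\lambda$,
$$\partial_t\rho+\cL\rho+K_b\rho+S\abs{\nabla\rho}
\le C-S\beta\abs x^{1/l}-K_{f,y}\rho-\frac32\,\frac\nu l\rho.$$
Summing, the left-hand side of \eqref{bar2} is at most
$\delta\big(C-(\frac32-\sqrt2)\nu\rho/l\big)$. This is nonpositive for large
$A$, because $\nu\rho\ge2\varepsilon A/(5T)$ and $C$ does not depend on $A$.
\cqfd

\noindent\emph{Step 3: the truncated BSDE.}
We fix this value of $A$ and claim that
\begin{equation}\label{expo}
\kappa(\cdot,X)\in\cN_\theta\quad\text{for every }\theta<5/4.
\end{equation}
If $S=0$, then $\kappa$ is bounded. Otherwise let
$M=\int_0^\cdot\sigma\,dW$. Gronwall's lemma gives
$e^{-K_bt}\abs{X_t}\le C'+M^*$, so that
$\kappa(t,X_t)\le C'+\nu(t)M^*/S$ by \eqref{slope}. The centered Gaussian
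vector $M_T$ has covariance at most $S^2T\,\mathrm{Id}$. Doob's $L^2$
inequality for the submartingale $e^{c\abs M^2/2}$ therefore gives
$\E e^{c(M^*)^2}<\infty$ for $0<c<1/(2S^2T)$. Since
$\int_0^T\nu^2dt=2/(5T)$, the claim follows.

With \eqref{expo} in hand, the usual contraction argument applies. It is
written out in the appendix.

\begin{lem}\label{fixedpoint}
The equation
\begin{equation}\label{truncated}
Y_t=g(X_T)+\int_t^TF(s,X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s
\end{equation}
has a solution $(Y,Z)$ that belongs to every $\cS^p\times\cM^p$.
\end{lem}

\noindent\emph{Step 4: the truncation never acts.}
From now on, $\rho$ and its derivatives are evaluated at $(t,X_t)$. Define
$$h_t=\frac{Z_t^\top}{\abs{Z_t}}\mathbf 1_{\{\abs{Z_t}>\rho\}},\qquad
W'_t=W_t+\int_0^th_s\,ds,\qquad
D_t=\int_0^te^{K_b(t-s)}\abs{h_s}ds\le Te^{K_bT}.$$
As $h$ is bounded, Girsanov's theorem gives an equivalent probability $\P'$
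under which $W'$ is an $(\mathcal F_t)$-Brownian motion and $d\P/d\P'$ has
moments of all orders.

Write $(X,Y,Z)=\Psi(W)$ with $\Psi$ a progressively measurable functional of
the path, and put $(X',Y',Z')=\Psi(W')$. These processes are adapted, and
the law of $(W',X',Y',Z')$ under $\P'$ is that of $(W,X,Y,Z)$ under $\P$. So
they satisfy \eqref{SDE} and \eqref{truncated} with $dW'=dW+h\,dt$ in place
of $dW$, under either probability. Moreover $Y'_0=Y_0$, because $Y_0$ is a
constant, and $Y'$ belongs to every $\cS^p$ under $\P$, by the
Cauchy--Schwarz inequality. Subtracting the two forward equations and using
Gronwall's lemma, we get
$$\abs{X'_t-X_t}\le SD_t.$$
Thus Lemma~\ref{barrier} applies with $(x,x',\delta)=(X_t,X'_t,D_t)$.

Consider the process
$$\Gamma=Y+D\rho-Y'.$$
It belongs to every $\cS^p$, it starts from $0$, and $\Gamma_T\ge0$ by
\eqref{bar1}. It\^o's formula gives $d\Gamma=\mu\,dt+\zeta\,dW$ with
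$\zeta=Z+D\nabla\rho\,\sigma-Z'$ and
$$\mu=\Big[F(t,X',Y',Z')-F(t,X,Y,Z)
+D\big(\partial_t\rho+\cL\rho+K_b\rho\big)\Big]
+\Big[\rho\abs h-Z'h\Big].$$
Substitute $Y'=Y+D\rho-\Gamma$ and $Z'=Z+D\nabla\rho\,\sigma-\zeta$. By the
Lipschitz bounds on $F$ and \eqref{bar2}, the first bracket is at most
$$K_{f,y}\abs\Gamma+\big(K+\kappa(t,X')\big)\abs\zeta-SD\abs{\nabla\rho}.$$
By the choice of $h$, the second bracket is
$$-(\abs Z-\rho)^++\zeta h-D\nabla\rho\,\sigma h
\le-(\abs Z-\rho)^++\abs\zeta+SD\abs{\nabla\rho}.$$
Since $\kappa(t,X')\le\kappa(t,X)+C$ by \eqref{slope}, we obtain
\begin{equation}\label{key}
\mu\le K_{f,y}\abs\Gamma+\big(C+\kappa(t,X)\big)\abs\zeta-(\abs Z-\rho)^+.
\end{equation}
By \eqref{expo} and Lemma~\ref{comparison}, the processes $\Gamma$, $\zeta$
and $\mu$ vanish. What remains of \eqref{key} is $\abs Z\le\rho$,
$dt\otimes d\P$-a.e.

We set $Z=0$ on the exceptional null set, so that this bound holds for every
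$t$. Then $F(t,X,Y,Z)=f(t,X,Y,Z)$, and $(Y,Z)$ solves \eqref{BSDE}. The
upper bound in \eqref{size} gives \eqref{Zbound}. Finally
$\gamma\abs Z^l\le\kappa(\cdot,X)$, so \eqref{expo} gives \eqref{class} for
every $\eta\in(0,3)$.
\cqfd

\begin{rem}
The number $3/2$ in the definition of $\nu$ could be replaced by any $c$
with $\sqrt2<c<e-1$. The lower bound absorbs the factor $\sqrt2$ that comes
from \eqref{proj}. The upper bound allows $m$ to start from Richou's
constant $e^{1/l}$ and to stay above $1$ until time $T$.
\end{rem}

\begin{rem}
The numerical part of \cite{R12} also needs \eqref{Zbound} for the BSDEs
whose data are truncated in $x$, uniformly in the level of truncation. This
follows from Theorem~\ref{main}. Indeed, composing $f$ and $g$ in $x$ with a
$1$-Lipschitz map that fixes the origin leaves the constants in (B.1)
unchanged, and hence also the constant in \eqref{Zbound}.
\end{rem}

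\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{comparison}}
Let $N=-\int_0^\cdot k\,(\zeta/\abs\zeta)\,dW$, with $0/0=0$, and
$\Lambda=\cE(N)\exp(-K_{f,y}\int_0^\cdot\mathrm{sgn}(\Gamma_s)\,ds)$. The
drift of $\Lambda\Gamma$ is
$\Lambda(\mu-K_{f,y}\abs\Gamma-k\abs\zeta)\le0$, so $\Lambda\Gamma$ is a
local supermartingale. For $q,r>1$ we have
$\cE(N)^q=\cE(qrN)^{1/r}e^{q(qr-1)\langle N\rangle/2}$. H\"older's
inequality then gives, for every stopping time $\tau\le T$,
$$\E\big[\cE(N)_\tau^q\big]\le
\E\Big[\exp\Big(\frac{qr(qr-1)}{2(r-1)}\int_0^Tk_t^2\,dt\Big)\Big]^{1-1/r}.$$
The coefficient of the integral tends to $r/2$ as $q\downarrow1$. So the
right-hand side is finite if we take $r<2\theta$ and then $q$ close to $1$.
If $k$ is bounded, it is finite for every $q$. In both cases the variables
$\Lambda_\tau\Gamma_\tau$ are bounded in some $L^p$ with $p>1$, and
$\Lambda\Gamma$ is a true supermartingale. Therefore
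$\Lambda_t\Gamma_t\ge\E_t[\Lambda_T\Gamma_T]\ge0$, while
$\E[\Lambda_t\Gamma_t]\le\Gamma_0\le0$. Hence $\Gamma=0$.
\cqfd

\subsection{Proof of Lemma~\ref{fixedpoint}}
Put $k_t=K+\kappa(t,X_t)$, $\theta=6/5$, and
$$H_t=\exp\int_0^t\big(1+\theta(K_{f,y}^2+k_s^2)\big)ds,\qquad
\norm{(y,z)}^2=\E\int_0^TH_t\big(\abs{y_t}^2+\abs{z_t}^2\big)dt.$$
By \eqref{expo}, $H_T\in L^q$ for some $q>1$. By \eqref{growth} and
\eqref{size},
$$\abs{g(X_T)}+\int_0^T\sup_z\abs{F(s,X_s,0,z)}ds\le\Xi:=C'\big(1+(X^*)^2\big),$$
and $\Xi$ has moments of all orders. Let $\cB$ be the set of progressively
measurable pairs $(y,z)$ of finite norm such that
$\abs{y_t}\le e^{K_{f,y}(T-t)}\E_t\Xi$, $dt\otimes d\P$-a.e. It is nonempty
and complete.

For $(y,z)\in\cB$, the martingale representation theorem gives $(Y,Z)$ with
$$Y_t=g(X_T)+\int_t^TF(s,X_s,y_s,z_s)\,ds-\int_t^TZ_s\,dW_s.$$
Taking conditional expectations, we find
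$$\abs{Y_t}\le\Big(1+\int_t^TK_{f,y}e^{K_{f,y}(T-s)}ds\Big)\E_t\Xi
=e^{K_{f,y}(T-t)}\E_t\Xi.$$
By the Doob and BDG inequalities, $(Y,Z)$ belongs to every
$\cS^p\times\cM^p$. As $H_T\in L^q$, its norm is finite. So
$(y,z)\mapsto(Y,Z)$ maps $\cB$ into itself.

Take two elements of $\cB$, denote differences by $\Delta$, and apply
It\^o's formula to $H\abs{\Delta Y}^2$. The stochastic integral is a
martingale, because $H_T(\Delta Y)^*(\int_0^T\abs{\Delta Z}^2dt)^{1/2}$ is
integrable. Since $\Delta Y_T=0$, we get
\begin{align*}
\norm{(\Delta Y,\Delta Z)}^2
&\le\E\int_0^TH\Big(2\abs{\Delta Y}\big(K_{f,y}\abs{\Delta y}+k\abs{\Delta z}\big)
-\theta\big(K_{f,y}^2+k^2\big)\abs{\Delta Y}^2\Big)dt\\
&\le\theta^{-1}\norm{(\Delta y,\Delta z)}^2.
\end{align*}
The map is a contraction, and its fixed point solves \eqref{truncated}.
\cqfd

\end{document}
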